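\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof that $F(2,n)$ is hyperbolic for odd $n\geq 9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chalk's theorem that the Fibonacci group $F(2,n)$ is hyperbolic for odd $n\geq 11$. Adding a commutator to the generators yields a triangle complex whose vertex link is covered by the triangular lattice. One fixed assignment of angles then gives a linear isoperimetric inequality. The proof also covers $n=9$, without a computer.
\end{abstract}

\section{Introduction}

The Fibonacci group $F(2,n)$ has the presentation
\begin{equation}\label{pres}
\langle\, x_0,\dots,x_{n-1}\mid x_ix_{i+1}=x_{i+2}\ \ (0\leq i<n)\,\rangle ,
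\end{equation}
with subscripts read modulo $n$. It is finite for $n\leq5$ and $n=7$, and virtually $\mathbb Z^3$ for $n=6$. For even $n\geq 8$ it is the fundamental group of a closed hyperbolic 3-manifold \cite{hkm}. Hyperbolicity of $F(2,9)$ was established by machine \cite[Section 13.4]{heo}. Chalk \cite{chalk} proved hyperbolicity for odd $n\geq11$, building on \cite{chalk98}. He colours the edges of a van Kampen diagram, classifies its vertices, and passes curvature down through five layers of vertex types. See \cite[Section 2.1]{cw} for a survey, and \cite{ce} for curvature distribution in the groups $F(r,n)$ with $r\geq3$. We treat all odd $n\geq 9$ at once, and no curvature has to be passed between vertices.

The argument has two parts. In the first, Lemma~\ref{comm} supplies a second family of relations, and with it a triangle complex $X$ on which $F(2,n)$ acts. We give each face of $X$ angles adding up to $179^\circ$. Lemmas~\ref{lift} to~\ref{short} describe the closed paths in a vertex link whose angles add up to less than $360^\circ$. In the second part, Proposition~\ref{angle} shows that none of these paths occurs around an interior vertex of a minimal diagram. Theorem~\ref{main} then follows from Euler's formula.

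Several ideas are borrowed. It is known that, for odd $n\geq9$, the derived subgroup of $F(2,n)$ is normally generated by an involution; see \cite[Proposition 3.1]{bv} and \cite{hw}. Our tetrahedra and lattice are modelled on the layered triangulation \cite{fh} of the Gieseking manifold, the punctured torus bundle with monodromy $(x,y)\mapsto(y,xy)$, and on its cusp. The angle count is a form of the weight test \cite{gersten}, and Lackenby \cite{lack} used angles on cusp triangulations to prove Dehn fillings word hyperbolic. Simplifying a diagram by filling a short path in a link is familiar from systolic complexes \cite{js}; it takes the place of the spherical reduction in \cite{chalk}. No result from these papers is assumed. We quote only van Kampen's lemma and the standard hyperbolicity criteria stated in Section~3.

\section{Constructing a triangle complex and unrolling its link}

Throughout, $n\geq9$ is odd and $G=F(2,n)$. We first build $X$ and list its corners and their angles. We then cover its vertex link by the triangular lattice $L$, and Lemma~\ref{lift} lifts closed paths of small angle sum to short closed paths in $L$. Lemma~\ref{cap} sends triangles of $L$ to faces of $X$, and Lemma~\ref{short} fills short closed paths in $L$ by triangles.

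A closed edge path in a 2-complex is \emph{filled} by a list of faces, repetitions allowed, if it is freely equal to a product of conjugates of their boundary paths or the inverses of these, with one factor for each entry of the list.

\subsection{The complex $X$}

\begin{lemma}\label{comm}
The element $s=x_ix_{i+1}x_i^{-1}x_{i+1}^{-1}$ of $G$ does not depend on $i$, and $s^2=1$. Consequently $G$ satisfies the relations
\[
A_i:\ x_ix_{i+1}=x_{i+2},\qquad\qquad B_i:\ x_{i+1}x_i=s\,x_{i+2}.
\]
\end{lemma}

\begin{proof}
Write $s_i=x_ix_{i+1}x_i^{-1}x_{i+1}^{-1}$. Substituting $x_{i+2}=x_ix_{i+1}$ gives
\[
s_{i+1}=x_{i+1}x_ix_{i+1}^{-1}x_i^{-1}=s_i^{-1}.
\]
Since $n$ is odd, $s_i=s_{i+n}=s_i^{-1}$. So all the $s_i$ are equal and have square $1$. Finally, $x_{i+1}x_i=s^{-1}x_ix_{i+1}=sx_{i+2}$.
\end{proof}

If $s=1$, then $G$ is abelian and is a quotient of $\mathbb Z^2/(Q^n-\mathrm{Id})\mathbb Z^2$, where $Q=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. No eigenvalue of $Q$ is a root of unity, so $G$ would be finite and hence hyperbolic. We may therefore assume that $S=\{1,s\}$ has order two. Then no $x_i$ lies in $S$. Otherwise the automorphism $x_j\mapsto x_{j+1}$, which fixes $s$, would put every generator in $S$ and make $G$ abelian.

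Take the simply connected Cayley complex of the presentation of $G$ with generators $x_i,s$ and relations $A_i$, $B_i$, $s^2=1$. Each coset $gS$ spans a sphere made of two $s$-edges and two $s^2$-faces. Collapse each of these spheres to a point and call the result $X$.

The complex $X$ is simply connected and locally finite. Its vertices are the cosets $gS$, so $G$ acts on it properly and cocompactly. Its faces are triangles, which we call $A$-faces and $B$-faces. No edge is a loop, because $x_i\notin S$.

\subsection{Angles}

Let $\Lambda$ be the link of the vertex $S$. This graph has a vertex for each edge of $X$ at $S$ and an edge for each face corner at $S$. For $h\in S$, let $O_i^h$ be the $x_i$-edge going out of $h$ in the Cayley complex, and $I_i^h$ the $x_i$-edge coming into $h$. These are the $4n$ vertices of $\Lambda$.

Each face has an initial, a middle and a terminal corner, met in that order along the left side of its relation. Reading them off the relations gives the following list of the edges of $\Lambda$, where $i$ and $h$ are arbitrary. Beside each corner is the \emph{angle} that we assign to it, and to all its $G$-translates.
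\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|lc|lc|lc}
&\multicolumn{2}{c|}{\text{initial}}&\multicolumn{2}{c|}{\text{middle}}&\multicolumn{2}{c}{\text{terminal}}\\ \hline
A_i& O_i^h,\ O_{i+2}^h&80^\circ& I_i^h,\ O_{i+1}^h&48^\circ& I_{i+1}^h,\ I_{i+2}^h&51^\circ\\
B_i& O_{i+1}^h,\ O_{i+2}^{hs}&48^\circ& I_{i+1}^h,\ O_i^h&51^\circ& I_i^h,\ I_{i+2}^h&80^\circ
\end{array}
\end{equation}
The angles of every face add up to $179^\circ$.

\subsection{The lattice $L$}

Let $L$ be the triangular lattice with vertices $(a,b)\in\mathbb Z^2$, $a+b$ even, with \emph{horizontal} edges $(\pm2,0)$ and \emph{diagonal} edges $(\pm1,\pm1)$, and with its triangles as faces. Name the rows $b=0,1,\dots,7$
\[
O^1,\quad I^1,\quad I^1,\quad O^1,\quad O^s,\quad I^s,\quad I^s,\quad O^s,
\]
and repeat with period $8$. Give the vertex $(a,b)$ the name of its row, with subscript $a \bmod n$. Part of $L$ then looks like this:
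\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccccc}
b=3&&O^1_{-1}&&O^1_1&&O^1_3&\\
b=2&I^1_{-2}&&I^1_0&&I^1_2&&I^1_4\\
b=1&&I^1_{-1}&&I^1_1&&I^1_3&\\
b=0&O^1_{-2}&&O^1_0&&O^1_2&&O^1_4\\
b=-1&&O^s_{-1}&&O^s_1&&O^s_3&
\end{array}
\]
Every row $O^h$ lies between rows named $I^h$ and $O^{hs}$. Every row $I^h$ lies between rows named $O^h$ and $I^h$. So the neighbours of a vertex of $L$ are, in cyclic order,
\begin{align}
\text{around }O_a^h:&\quad O_{a+2}^h,\ I_{a+1}^h,\ I_{a-1}^h,\ O_{a-2}^h,\ O_{a-1}^{hs},\ O_{a+1}^{hs};\label{hexO}\\
\text{around }I_a^h:&\quad I_{a+2}^h,\ O_{a+1}^h,\ O_{a-1}^h,\ I_{a-2}^h,\ I_{a-1}^h,\ I_{a+1}^h.\label{hexI}
\end{align}
We call these 6-cycles \emph{hexagons}. By \eqref{table}, the same lists give the neighbours of $O_a^h$ and $I_a^h$ in $\Lambda$, each joined to it by exactly one corner. The naming is therefore a covering map from the 1-skeleton of $L$ onto $\Lambda$. Each edge of $L$ inherits an angle, which is $80^\circ$ if the edge is horizontal and at least $48^\circ$ if it is diagonal.

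\begin{lemma}\label{lift}
A closed path in $\Lambda$ with angle sum less than $360^\circ$ lifts to a closed path in $L$ of length at most $6$.
\end{lemma}

\begin{proof}
The length is at most $7$, since $8\cdot48>360$. Let a lift run from $(a,b)$ to $(a',b')$. These two vertices have the same name, so $a'\equiv a \pmod n$. Every edge contributes at least $40^\circ$ for each unit by which it changes the first coordinate. Hence $|a'-a|<9\leq n$, and $a'=a$.

It follows that $b'-b$ is even. Any four successive rows of the same parity have different names, so $8$ divides $b'-b$. As $|b'-b|\leq7$, the lift is closed.

A closed path in $L$ has an even number of diagonal edges. One of length $7$ thus has a horizontal edge, and its angle sum is at least $80^\circ+6\cdot48^\circ>360^\circ$.
\end{proof}

\subsection{Tetrahedra}

A vertex of $L$ names an edge of $X$ at $S$; let $\varphi$ send it to the other end of that edge. An edge of $L$ names a corner of a face of $X$; let $\varphi$ send it to the opposite side of that face. This defines a map $\varphi$ from the 1-skeleton of $L$ to $X$.

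\begin{lemma}\label{cap}
The map $\varphi$ takes the boundary of each triangle of $L$ to the boundary of a face of $X$. This is an $A$-face if an even number of the triangle's vertices lie in $I$-rows, and a $B$-face otherwise.
\end{lemma}

\begin{proof}
Put $p_0=1$, $p_1=x_{i+1}$, $p_2=x_{i+1}x_i=sx_{i+2}$ and $p_3=x_{i+3}$. The Cayley complex has the six edges
\[
\begin{array}{ccc}
p_0\xrightarrow{x_{i+1}}p_1,& p_0s\xrightarrow{x_{i+2}}p_2,& p_0\xrightarrow{x_{i+3}}p_3,\\[3pt]
p_1\xrightarrow{\ x_i\ }p_2,& p_1\xrightarrow{x_{i+2}}p_3,& p_2\xrightarrow{x_{i+1}}p_3.
\end{array}
\]
In $X$ they are the edges of a hollow tetrahedron, whose faces $p_1p_2p_3$, $p_0p_2p_3$, $p_0p_1p_3$ and $p_0p_1p_2$ read $A_i$, $B_{i+1}$, $A_{i+1}$ and $B_i$ respectively. Translate the tetrahedron by $hp_k^{-1}$, so that $p_k$ moves to $h\in S$. Its three corners at $S$ then form a 3-cycle in $\Lambda$, and the sides opposite these corners bound the fourth face:
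\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c}
k&\text{3-cycle in }\Lambda&\text{fourth face}\\ \hline
0&O_{i+1}^h,\ O_{i+2}^{hs},\ O_{i+3}^h&A_i\\
1&O_i^h,\ I_{i+1}^h,\ O_{i+2}^h&B_{i+1}\\
2&I_i^h,\ O_{i+1}^h,\ I_{i+2}^h&A_{i+1}\\
3&I_{i+1}^h,\ I_{i+2}^h,\ I_{i+3}^h&B_i
\end{array}
\]
A triangle of $L$ has vertices $(a-1,b)$, $(a,b\pm1)$, $(a+1,b)$, so it maps to one of these 3-cycles for some $i$ and $h$.
\end{proof}

\subsection{Short closed paths}

\begin{lemma}\label{short}
A closed path in $L$ of length $d$, where $2\leq d\leq6$, either runs once around a hexagon or is filled by at most $d-2$ triangles.
\end{lemma}

\begin{proof}
We use induction on $d$. A closed path of length $2$ is a backtrack and needs no triangles, so let $d\geq3$. If two cyclically consecutive edges form a backtrack, delete them. If they are two sides of a triangle, replace them by the third side. Either move uses at most one triangle and leaves a shorter closed path, which cannot be a hexagon, so induction applies.

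Suppose that neither move is available. Number the six edge directions cyclically modulo $6$. At each vertex the direction changes by $0$ or $\pm1$, and the $d$ changes add up to $0$ or $\pm6$. If the total is $\pm6$, the path is a hexagon. If it is $0$, the direction goes out and back in at most six steps, so it stays among four consecutive directions. All the edge vectors then lie in a closed half-plane. They sum to zero, so they are all parallel to its boundary line. With no backtracks they must all be equal, which is impossible in a closed path.
\end{proof}

\section{Counting angles in a minimal diagram to prove hyperbolicity}

A \emph{diagram} for a closed path $w$ in $X$ is a finite contractible planar 2-complex $K$ with a combinatorial map to $X$ taking its boundary path to $w$. Corners of $K$ inherit their angles from $X$. We use van Kampen's lemma \cite[Section V.1]{ls} in its usual two directions: the boundary path of a diagram is filled by the faces of the diagram, and a path filled by a list of faces has a diagram whose faces form a sublist.

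Since $X$ is simply connected, every $w$ has a diagram. Call $K$ \emph{minimal} if it has the fewest faces among diagrams for $w$ and, subject to that, the fewest $B$-faces.

\begin{proposition}\label{angle}
The angles at each interior vertex of a minimal diagram add up to at least $360^\circ$.
\end{proposition}

\begin{proof}
Suppose that the angle sum at an interior vertex $v$, of degree $d$, is less than $360^\circ$. After translating by an element of $G$, we may assume that $v$ maps to $S$. The corners at $v$ then form a closed path in $\Lambda$. By Lemma~\ref{lift} this lifts to a closed path $c$ in $L$, and $2\leq d\leq6$.

As $X$ has no loops, the corners at $v$ belong to $d$ distinct faces. Erasing $v$ and its edges merges these into a single face with boundary $\varphi(c)$. So $w$ is filled by the remaining faces of $K$ together with any filling of $\varphi(c)$. By van Kampen's lemma and minimality, $\varphi(c)$ has no filling by fewer than $d$ faces. Nor has it a filling by $d$ faces with fewer $B$-faces than there are at $v$.

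By Lemma~\ref{cap}, a filling of $c$ by triangles gives a filling of $\varphi(c)$ by the same number of faces. So Lemma~\ref{short} shows that $c$ is a hexagon.

If $c$ has the form \eqref{hexO}, then by \eqref{table} the faces at $v$ have types $A,B,B,B,A,B$. The six triangles inside $c$ have $1,2,1,0,0,0$ vertices in $I$-rows, so they give a filling of $\varphi(c)$ by faces of types $B,A,B,A,A,A$. This has two $B$-faces instead of four, contrary to minimality.

If $c$ has the form \eqref{hexI}, then by \eqref{table} its angle sum is
\[
51^\circ+80^\circ+48^\circ+51^\circ+80^\circ+51^\circ=361^\circ,
\]
contrary to the choice of $v$.
\end{proof}

\begin{theorem}\label{main}
For every odd $n\geq9$, and in particular for every odd $n\geq 11$, the group $F(2,n)$ is hyperbolic.
\end{theorem}

\begin{proof}
Let $K$ be a minimal diagram for a closed path of length $\ell\geq1$ in $X$, with $V$ vertices, $E$ edges and $F$ faces. Counting sides of edges gives $2E=3F+\ell$, and Euler's formula gives $V-E+F=1$. Thus $V=1+(F+\ell)/2$. At most $\ell$ vertices lie on the boundary, so more than $(F-\ell)/2$ are interior. Adding up all the angles of $K$ and using Proposition~\ref{angle}, we get
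\[
179\,F\ \geq\ 360\cdot\frac{F-\ell}{2},\qquad\text{that is,}\qquad F\leq180\,\ell .
\]

A simply connected triangle complex in which every closed edge path has a diagram with a number of faces bounded linearly in its length has a Gromov hyperbolic 1-skeleton \cite[Theorem III.H.2.9]{bh}. A group acting properly and cocompactly by isometries on a hyperbolic geodesic space is hyperbolic \cite[Proposition I.8.19 and Theorem III.H.1.9]{bh}. Applying these two facts to $X$ and $G$ completes the proof.
\end{proof}

\end{document}
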